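\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{global-theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eop}{\ \hfill $\Box$}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}

\title[Singularities of representation varieties]{On the fields of moduli of singularities of representation varieties of K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

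\begin{abstract}
Let $X$ be a compact K\"ahler manifold and $\rho:\pi_1(X,x)\rightarrow GL(n,\cc)$ a semisimple representation. The field of moduli of the singularity of the representation scheme at $\rho$ is a totally real number field. Every totally real number field occurs in this way, with $X$ a smooth projective surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold, and put $\Gamma:=\pi_1(X,x)$. The representations $\rho:\Gamma\rightarrow GL(n,\cc)$ are the complex points of an affine scheme $R(\Gamma,n)$ over $\qq$. By the {\em singularity at $\rho$} we mean the complete local ring $\widehat{\Oo}_\rho$ of $R(\Gamma,n)_{\cc}$, nilpotents included, up to isomorphism of $\cc$-algebras. All of our representations will be {\em semisimple}.

By the theorem of Goldman and Millson \cite{GM}, extended to all semisimple representations by Simpson \cite{hbls}, these singularities are cones defined by quadratic equations. This is a strong restriction on $\Gamma$: for finitely presented groups in general, Kapovich and Millson \cite{KM} showed that representation varieties can have essentially arbitrary singularities. See \cite{ES} for Hodge structures on the local rings, and \cite{dJEG} for examples of nonreduced isolated points in the moduli space.

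The converse problem is to say which quadratic cones occur. Systems of quadrics have continuous moduli, so the problem has an arithmetic side, namely to decide what values these moduli can take. That is the question answered here. We do not obtain a list of the cones themselves.

For $\tau\in\Aut(\cc)$, denote by $\widehat{\Oo}_\rho^{\,\tau}$ the algebra obtained by applying $\tau$ to the coefficients of the equations. It is the singularity at $\rho^\tau:=\tau\circ\rho$. The {\em field of moduli} $F_\rho\subset\cc$ is the fixed field of the group of those $\tau$ for which $\widehat{\Oo}_\rho^{\,\tau}\cong\widehat{\Oo}_\rho$. It is contained in the field generated by the traces of $\rho$. In general the traces are transcendental, but the field of moduli is much more constrained.

\begin{global-theorem}
\label{necessary}
For any semisimple representation $\rho$ of the fundamental group of a compact K\"ahler manifold, $F_\rho$ is a totally real number field. The singularity at $\rho$ can be defined by quadratic equations with coefficients in a CM field. For given $X$ and $n$, only finitely many singularities occur at semisimple points.
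\end{global-theorem}

Representations with finite image have cyclotomic traces, so they can only produce abelian fields. Our main result is that once infinite monodromy is allowed, there is no further condition.

\begin{global-theorem}
\label{sufficient}
For any totally real number field $F\subset\cc$ there are a smooth projective surface $X$ and a semisimple representation $\rho$ of $\pi_1(X,x)$, of rank $4[F:\qq]+2$, such that $F_\rho=F$.
\end{global-theorem}

For example, $\qq(\sqrt{-1})$ and $\qq(\sqrt[3]{2})$ never occur, whereas the non-Galois cubic field generated by a root of $t^3-4t+1$ does.

Theorem \ref{necessary} is a short consequence of nonabelian Hodge theory. The harmonic metric identifies the singularity with its complex conjugate; for projective $X$ this can also be extracted from Simpson's isosingularity theorem \cite[\S 10]{ModuliII}. We apply this to all of the $\rho^\tau$. The method is that of Larsen's lemma on the field of definition of a rigid representation, \cite[Lemma 4.8]{hbls}, \cite[\S 10]{CS}. Rigidity is not needed here because we only ask to control the singularity.

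Most of the work goes into Theorem \ref{sufficient}. Start with an abelian scheme with multiplication by $F$, over a compact quotient of a polydisk. An element $\lambda\in F$ can be recorded as the cross-ratio of four homomorphisms of abelian schemes. We make it visible in the fundamental group by killing four classes in $H^2$, and then choose $\rho$ so as to single out one conjugate of $\lambda$. Encoding an endomorphism by a configuration of subspaces in cohomology is an idea of Voisin \cite{Voisin}. The way of killing classes in $H^2$ while staying projective is adapted from the examples of Sommese and Van de Ven \cite{SV}, whose Heisenberg fundamental groups were studied by Campana \cite{Campana} and Carlson and Toledo \cite{CT}.

Theorem \ref{necessary} is proved in \S\S\ref{sec-cones}--\ref{sec-real}. The construction occupies \S\S\ref{sec-surface}--\ref{sec-sing}, and Theorem \ref{sufficient} is deduced in \S\ref{sec-realization}.

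\section{Quadratic cones}
\label{sec-cones}

A {\em pair} $(H,K)$ consists of a finite-dimensional complex vector space $H$ and a subspace $K\subset\Sym^2H$. Its {\em cone} is the subscheme of $H$ defined by the quadrics in $K^\perp\subset\Sym^2H^*$. The points of the cone are the $u\in H$ with $u^2\in K$.

Let $V$ be the local system corresponding to $\rho$. Put $H_\rho:=H^1(X,\End V)$, and let $K_\rho$ be the kernel of
$$
\Sym^2H_\rho\rightarrow H^2(X,\End V),\qquad xy\mapsto x\cup y+y\cup x .
$$
The space of cocycles $Z^1(\Gamma,\End V)$ surjects onto $H_\rho$. Let $\widetilde K_\rho$ be the inverse image of $K_\rho$ in its symmetric square.

\begin{theorem}[Goldman--Millson, Simpson]
\label{quadratic}
If $X$ is compact K\"ahler and $\rho$ is semisimple, the analytic germ of $R(\Gamma,n)_\cc$ at $\rho$ is isomorphic to the germ at the origin of the cone of $(Z^1(\Gamma,\End V),\widetilde K_\rho)$.
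\end{theorem}
{\em Proof:} See \cite{GM} and \cite[\S 2]{hbls}.
\eop

\begin{lemma}
\label{semilinear}
We have $\widehat{\Oo}_\rho^{\,\tau}\cong\widehat{\Oo}_\rho$ if and only if there is a $\tau$-semilinear bijection $f:H_\rho\rightarrow H_\rho$ whose symmetric square preserves $K_\rho$.
\end{lemma}
{\em Proof:}
A pair is recovered from the complete local ring of its cone: $H^*={\mathfrak m}/{\mathfrak m}^2$, and $K^\perp$ is the kernel of $\Sym^2({\mathfrak m}/{\mathfrak m}^2)\rightarrow{\mathfrak m}^2/{\mathfrak m}^3$.

Define the {\em radical} of a pair to be $N:=\{u\in H:\ uH\subset K\}$. Then $K$ is the inverse image of a subspace $\overline K\subset\Sym^2(H/N)$. Thus two pairs with the same $\dim H$ are isomorphic exactly when their quotients $(H/N,\overline K)$ are. The pair in Theorem \ref{quadratic} has the same quotient as $(H_\rho,K_\rho)$. So one of them is isomorphic to its conjugate by $\tau$ if and only if the other one is.
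\eop

\medskip

Choose a basis of $H_\rho$. Then $K_\rho$ becomes a complex point of a Grassmannian defined over $\qq$. Let $O_\rho$ be its orbit under $GL(H_\rho)$.

\begin{lemma}
\label{orbit}
The field $F_\rho$ is finitely generated over $\qq$, and $O_\rho$ comes from a smooth, geometrically irreducible, quasiprojective variety over $F_\rho$.
\end{lemma}
{\em Proof:}
The orbit is smooth, irreducible and locally closed, and it is the only dense orbit in its closure $\overline O_\rho$. By Lemma \ref{semilinear}, $\tau$ preserves the singularity if and only if it preserves $O_\rho$, or equivalently $\overline O_\rho$. A closed subvariety has a smallest field of definition, which is finitely generated, and $\tau$ preserves the subvariety if and only if it is the identity on this field. The field is therefore $F_\rho$. The closed subset $\overline O_\rho-O_\rho$ is preserved by $\Aut(\cc/F_\rho)$, so it too is defined over $F_\rho$.
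\eop

\medskip

The finiteness statement in Theorem \ref{necessary} only requires quadraticity.

\begin{proposition}
\label{finite}
For given $X$ and $n$ there are finitely many singularities at semisimple points.
\end{proposition}
{\em Proof:}
The tangent space to the cone of $(H,K)$ at a point $u$ is $\{v:\ uv\in K\}$. It has the same dimension as at the origin only if $u$ is in the radical, and in that case translation by $u$ preserves the cone. By Theorem \ref{quadratic}, the singularity is therefore locally constant on the set of semisimple points whose tangent space has a given dimension. These sets are finite in number and constructible, so they have finitely many connected components.
\eop

\section{Total reality}
\label{sec-real}

\subsection{Complex conjugation}

By \cite{Corlette}, the semisimple local system $V$ has a harmonic metric. Write the flat connection as $\partial+\overline\partial+\theta+\theta^*$, where $\partial+\overline\partial$ is unitary and $\theta$ has type $(1,0)$. On forms with values in $\End V$ the flat connection is $D=D'+D''$, where
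$$
D':=\partial+{\rm ad}(\theta^*),\qquad D'':=\overline\partial+{\rm ad}(\theta).
$$
The K\"ahler identities \cite[\S 2]{hbls} imply that the three Laplacians satisfy $\Delta_D=2\Delta_{D'}=2\Delta_{D''}$.

\begin{proposition}
\label{conjugation}
The singularity at a semisimple representation is isomorphic to its complex conjugate.
\end{proposition}
{\em Proof:}
For a form $\alpha$ and an endomorphism $A$ of $V$, put $\kappa(\alpha\otimes A):=-\overline\alpha\otimes A^*$. This is an antilinear isometry which preserves the graded Lie bracket. It interchanges $\partial$ and $\overline\partial$, and $\kappa(\theta^*)=-\theta$. Hence
$$
\kappa D'\kappa^{-1}=\overline\partial-{\rm ad}(\theta).
$$
Let $C$ act on forms of type $(p,q)$ by $(\sqrt{-1})^{p-q}$. It is a linear isometry which also preserves the bracket. Conjugation by $C$ multiplies an operator of type $(1,0)$ by $\sqrt{-1}$, and one of type $(0,1)$ by $-\sqrt{-1}$. So for $J:=C\kappa$ we get
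$$
JD'J^{-1}=-\sqrt{-1}\,D'' .
$$
It follows that $J\Delta_{D'}J^{-1}=\Delta_{D''}$. Thus $J$ commutes with $\Delta_D$, and with the orthogonal projection onto harmonic forms.

For harmonic one-forms $x$ and $y$, the class $x\cup y+y\cup x$ is represented by the harmonic projection of $[x,y]$. Therefore $J$ induces an antilinear bijection of $H_\rho$ preserving $K_\rho$. Apply Lemma \ref{semilinear}.
\eop

\subsection{Galois conjugates}

We will use the following case of a theorem of Moret-Bailly \cite[Theorem 1.3]{MB}. A smooth geometrically irreducible variety over a totally real number field, which has a real point at every real place, has a point over some totally real finite extension.

\medskip

{\em Proof of Theorem \ref{necessary}:}
Let $c$ denote complex conjugation. For any $\tau\in\Aut(\cc)$ the representation $\rho^\tau$ is semisimple. By Proposition \ref{conjugation}, the singularities at $\tau\circ\rho$ and $c\circ\tau\circ\rho$ are isomorphic. Thus $\tau^{-1}c\,\tau$ is the identity on $F_\rho$, which says that $\tau(F_\rho)\subset\rr$. A transcendental number can be sent to a nonreal number by some $\tau$, so $F_\rho$ is algebraic. By Lemma \ref{orbit} it is a number field, and we have just seen that all of its embeddings are real.

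Extend scalars of $O_\rho$ to $F_\rho(\sqrt{-1})$, and take the Weil restriction back to $F_\rho$. The result is smooth and geometrically irreducible. At any real place, its real points are the complex points of a conjugate of $O_\rho$, so they exist. By Moret-Bailly's theorem, $O_\rho$ has a point over $F'(\sqrt{-1})$ for some totally real number field $F'$. This point gives equations over a CM field. The last assertion is Proposition \ref{finite}.
\eop

\section{Construction of a projective surface}
\label{sec-surface}

The field $\qq$ is obtained from a trivial representation. From now on, fix a totally real field $F\subset\cc$ of degree $r\geq2$.

\subsection{An abelian scheme over a polydisk quotient}

Choose a quaternion division algebra over $F$ which is split at all real places, and a maximal order ${\mathfrak O}$ in it. Let $\Upsilon_0$ be a torsion-free subgroup of finite index in the group of elements of norm one of ${\mathfrak O}$. It is an irreducible cocompact lattice in $SL(2,\rr)^r$, and is Zariski-dense in $SL(2,\cc)^r$. The quotient $S_0$ of the $r$-dimensional polydisk by $\Upsilon_0$ is a smooth projective variety. We need two classical facts.
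\begin{itemize}
\item There is a projective abelian scheme $\Aa_0\rightarrow S_0$, with an action of $\Oo_F$, such that the first homology of the fiber is ${\mathfrak O}$, with $\Upsilon_0$ and $\Oo_F$ acting by left multiplication \cite{Shimura} \cite{Kuga}.
\item Since $r\geq2$, we have $H^1(\Upsilon_0,E)=0$ for every algebraic representation $E$ of $SL(2,\cc)^r$ \cite{MS}.
\end{itemize}

In order to include quadratic fields in the argument below, we take two copies. Put $S:=S_0\times S_0$, $\Aa:=\Aa_0\times\Aa_0$ and $\Upsilon:=\Upsilon_0\times\Upsilon_0$. The abelian scheme $\Aa\rightarrow S$ has relative dimension $g=4r$, and $\Oo_F$ acts diagonally.

The group $\Upsilon$ is Zariski-dense in $SL(2,\cc)^I$, where $I:=\Hom(F,\cc)\times\{1,2\}$. For $i\in I$, let $W_i$ be the standard representation of the $i$-th factor and $\sigma_i$ the corresponding embedding of $F$. For a basepoint $s\in S$,
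$$
H_1(\Aa_s,\cc)\cong\bigoplus_{i\in I}W_i^{\oplus2},
$$
and $\Oo_F$ acts on the $i$-th summand through $\sigma_i$. Fix $i_0\in I$ such that $\sigma_{i_0}$ is the given inclusion $F\subset\cc$. By the K\"unneth formula,
\begin{equation}
\label{vanishing}
H^1(S,E)=0
\end{equation}
for every algebraic representation $E$ of $SL(2,\cc)^I$.

The function
$$
j(t):=\frac{(t^2-t+1)^3}{t^2(t-1)^2}
$$
takes the same value on all the cross-ratios of four unordered points. Since $\Oo_F$ is Zariski-dense in $F\otimes_\qq\cc$, we can choose $\lambda\in\Oo_F-\{0,1\}$ such that the numbers $j(\sigma\lambda)$, for the $r$ embeddings $\sigma$, are distinct. Then
\begin{equation}
\label{generate}
F=\qq(j(\lambda)).
\end{equation}

\subsection{A torus bundle with small boundary}

Products of abelian schemes will be taken over $S$. Put $\Bb:=\Aa^2$ and
$$
Z^+:=\Aa^6,\qquad Z^-:=\Bb^4,\qquad Z:=Z^+\times_SZ^- .
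$$
Denote the coordinates on $Z^+$ by $u_1,u_2,v_1,\ldots,v_4$, and those on $Z^-$ by $z_1,\ldots,z_4$. Set
$$
\ell_1:=u_1,\qquad\ell_2:=u_2,\qquad\ell_3:=u_1+u_2,\qquad\ell_4:=u_1+\lambda u_2 .
$$
For $k=1,\ldots,4$ we have homomorphisms
$$
L_k:=(\ell_k,v_k):Z^+\rightarrow\Bb,\qquad p_k^\pm:=L_k\pm z_k:Z\rightarrow\Bb .
$$
The $\ell_k$ carry the cross-ratio, while the $v_k$ are there for the sake of Lemma \ref{boundary}.

Embed $\Bb$ in $\pp^{N-1}$, and let $\Mm\subset\Bb\times\cc^N$ be the tautological line bundle. Let $\widehat P\rightarrow Z$ be the $(\pp^1)^4$-bundle whose points over $\zeta\in Z$ are the quadruples of lines
$$
l_k\subset\Mm_{p_k^+(\zeta)}\oplus\Mm_{p_k^-(\zeta)}\subset\cc^N\oplus\cc^N .
$$
It is a smooth projective variety, and the lines define a morphism
$$
\varphi:\widehat P\rightarrow(\pp^{2N-1})^4 .
$$
Let $P\subset\widehat P$ be the open set where no $l_k$ is equal to one of the two summands. It is the principal $(\cc^*)^4$-bundle over $Z$ associated to the line bundles
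$$
{\mathcal N}_k:=(p_k^+)^*\Mm\otimes(p_k^-)^*\Mm^{-1}.
$$
Put $d:=\dim P$.

\begin{lemma}
\label{boundary}
The restriction of $\varphi$ to $P$ has finite fibers, and $\varphi(\widehat P-P)$ has dimension at most $d-3$.
\end{lemma}
{\em Proof:}
At a point of $P$, the line $l_k$ determines both $p_k^+(\zeta)$ and $p_k^-(\zeta)$. Hence it determines the point of $S$, together with $2L_k(\zeta)$ and $2z_k$. These data, for all $k$, determine $2\zeta$, which leaves finitely many choices for $\zeta$.

The complement of $P$ is a union of eight divisors. Consider the one where $l_k=\Mm_{p_k^\pm(\zeta)}$. For $a$ in the fiber of $\Aa$, replace $v_k$ by $v_k+a$ and $z_k$ by $z_k\mp(0,a)$. This changes neither that line nor any of the $p_{k'}^+,p_{k'}^-$ for $k'\neq k$. So the fibers of $\varphi$ on this divisor have dimension at least $g$, and its image has dimension at most $d-1-g$.
\eop

\subsection{A linear section}

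Changing the sign of all the $z_k$ interchanges $p_k^+$ and $p_k^-$. Together with the exchange of the two copies of $\cc^N$, this gives an involution $\iota$ of $\widehat P$ over $S$, which preserves $P$ and for which $\varphi$ is equivariant. At a fixed point all of the $z_k$ are $2$-torsion, so the fixed locus has codimension at least $8g$.

Let $P^\circ\subset P$ be the complement of the fixed locus, and put $Y:=P^\circ/\iota$. This is a smooth connected variety. The projection to $S$ and the double covering $P^\circ\rightarrow Y$ give a surjection
$$
\pi_1(Y)\rightarrow G:=\Upsilon\times\{\pm1\}.
$$
Embed $(\pp^{2N-1})^4/\iota$ in a projective space $\pp$. We obtain $\psi:\widehat P/\iota\rightarrow\pp$. Let $X$ be the inverse image of a general linear subspace of codimension $d-2$.

\begin{proposition}
\label{lefschetz}
The variety $X$ is a smooth connected projective surface contained in $Y$. The inclusion induces an isomorphism on $\pi_1$ and a surjection on $\pi_2$.
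\end{proposition}
{\em Proof:}
By Lemma \ref{boundary} and the bound on the fixed locus, the image of the complement of $Y$ has dimension at most $d-3$. The linear subspace misses it, so the projective variety $X$ lies in $Y$. Since $\psi|_Y$ has finite fibers, $X$ is a surface, and it is smooth by Bertini's theorem.

Now use the Lefschetz theorem of Goresky and MacPherson \cite[Part II, Theorem 1.2]{GMac}. For a morphism with finite fibers from a smooth connected variety of dimension $d$ to projective space, it says that the inclusion of the inverse image of a general linear subspace of codimension $c$ is bijective on $\pi_q$ for $q<d-c$ and surjective for $q=d-c$. The morphism need not be proper. Here $d-c=2$.
\eop

\section{Cup products}
\label{sec-cup}

Put $\Lambda^\pm:=H_1(Z_s^\pm,\cc)$ and $\Lambda:=\Lambda^+\oplus\Lambda^-$. This is a representation of $G$, in which the second factor acts trivially on $\Lambda^+$ and by its nontrivial character $\chi$ on $\Lambda^-$.

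The restriction of $c_1(\Mm)$ to $\Bb_s$ is an $\Upsilon$-invariant alternating form $e$ on $H_1(\Bb_s,\cc)$. It is nondegenerate because $\Mm^{-1}$ is ample. The restriction of $c_1({\mathcal N}_k)$ to $Z_s$ is the alternating form $\omega_k:=(p_k^+)^*e-(p_k^-)^*e$ on $\Lambda$. It vanishes on $\Lambda^+\times\Lambda^+$ and on $\Lambda^-\times\Lambda^-$, and
\begin{equation}
\label{omega}
\omega_k(a,b)=2\,e(L_ka,\,b_k)\qquad\mbox{for }a\in\Lambda^+,\ \ b=(b_1,\ldots,b_4)\in\Lambda^- .
\end{equation}
As each $L_k$ is surjective, the four forms $\omega_k$ are linearly independent.

\begin{proposition}
\label{cup}
Let $V$ be a representation of $G$ whose restriction to $\Upsilon$ comes from an algebraic representation of $SL(2,\cc)^I$, and put $E:=\End V$. Then
$$
H^1(X,E)=\Hom_G(\Lambda,E).
$$
A sum $\sum x_\nu\cup y_\nu$ vanishes in $H^2(X,E)$ if and only if the $E$-valued form
$$
(a,b)\mapsto\sum_\nu\big(x_\nu(a)y_\nu(b)-x_\nu(b)y_\nu(a)\big)
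$$
is equal to $\sum_k\omega_k\,c_k$ for some elements $c_k\in E$ on which $G$ acts by $\chi$.
\end{proposition}
{\em Proof:}
By Proposition \ref{lefschetz}, restriction from $Y$ to $X$ is bijective on $H^1$ and injective on $H^2$. The fixed locus has high codimension, so $H^q(Y,E)=H^q(P,E)^\iota$ for $q\leq2$. We may therefore calculate on $P$.

Look first at $Z$. Multiplication by $2$ acts on the Leray spectral sequence of $Z\rightarrow S$, by $2^b$ on the row of fiber degree $b$. So the sequence degenerates, and $H^q(Z,E)$ is the direct sum of the eigenspaces $H^q_{(b)}$ with eigenvalues $2^b$. Cup product adds the indices $b$, and restriction to $Z_s$ identifies $H^q_{(q)}$ with $\Hom_\Upsilon(\bigwedge^q\Lambda,E)$. By \eqref{vanishing}, $H^1(Z,E)=H^1_{(1)}$. Products of classes of degree one thus lie in $H^2_{(2)}$, where they are given by the formula in the statement.

Decompose $c_1(\Mm)\in H^2(\Bb,\cc)$ in the same way. The component with $b=1$ is zero by \eqref{vanishing}. The component with $b=0$ comes from $S$, so it cancels in $c_1({\mathcal N}_k)$. Since the $p_k^\pm$ commute with multiplication by $2$, the class $c_1({\mathcal N}_k)$ lies in $H^2_{(2)}$, where it equals $\omega_k$.

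The torus bundle $P\rightarrow Z$ gives an exact sequence
$$
0\rightarrow H^1(Z,E)\rightarrow H^1(P,E)\rightarrow(E^\Upsilon)^{4}\rightarrow H^2(Z,E)\rightarrow H^2(P,E).
$$
Up to sign, $(c_k)\in(E^\Upsilon)^4$ is sent to $\sum\omega_kc_k$. This map is injective, so $H^1(P,E)=\Hom_\Upsilon(\Lambda,E)$, and its image is the kernel of the pullback on $H^2$. It remains to take invariants under $\iota$. As $\iota^*\omega_k=-\omega_k$, the sum $\sum\omega_kc_k$ is invariant exactly when $G$ acts on each $c_k$ by $\chi$.
\eop

\section{The singularity}
\label{sec-sing}

Put $V_i:=W_i$ for $i\neq i_0$, and $V_{i_0}:=W_{i_0}\otimes\chi$. Let $\rho$ be the representation of $\pi_1(X,x)$, through $G$, on
$$
V:=\one\oplus\chi\oplus\bigoplus_{i\in I}V_i .
$$
It is semisimple of rank $4r+2$. Write $H:=H_\rho$ and $K:=K_\rho$.

\subsection{The equations}

The isotypic components of $\Lambda$ are
$$
\Lambda_i^+\cong W_i^{\oplus12},\qquad\Lambda_i^-\cong(W_i\otimes\chi)^{\oplus16}.
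$$
The element $(-1,\ldots,-1)\in SL(2,\cc)^I$ acts by $-1$ on $\Lambda$, and trivially on $\End(\one\oplus\chi)$ and on the $\Hom(V_i,V_m)$. By Zariski density these pieces contribute nothing to $\Hom_G(\Lambda,\End V)$. Hence $H$ is the direct sum of the following spaces, which we call the {\em blocks}:
\begin{align*}
A_i&:=\Hom_G(\Lambda,\Hom(\one,V_i)),& A_i'&:=\Hom_G(\Lambda,\Hom(V_i,\one)),\\
B_i&:=\Hom_G(\Lambda,\Hom(\chi,V_i)),& B_i'&:=\Hom_G(\Lambda,\Hom(V_i,\chi)).
\end{align*}
Each $V_i$ is self-dual. For $i\neq i_0$ the elements of $A_i$ and $A'_i$ factor through $\Lambda_i^+$, and these blocks have dimension $12$. Those of $B_i$ and $B'_i$ factor through $\Lambda_i^-$, and the dimension is $16$. For $i=i_0$ the roles are reversed.

Call the unordered couples
$$
\{A_m,A_i'\},\quad\{B_m,B_i'\}\qquad(i,m\in I)
$$
{\em edges of the first kind}, and
$$
\{A_i,B_i'\},\quad\{B_i,A_i'\}\qquad(i\in I)
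$$
{\em edges of the second kind}. Together these are all the couples of blocks whose elements can be composed in some order. Write
$$
\Sym^2H=T_0\oplus T_1\oplus T_2,
$$
where $T_1$ and $T_2$ are the sums of the tensor products $M\otimes M'$ over the edges $\{M,M'\}$ of the first and second kind. The space $T_0$ is the sum of the remaining tensor products and of the symmetric squares of the blocks.

\begin{lemma}
\label{kernel}
We have $K=T_0\oplus R\oplus R'$, where $R\subset\bigoplus_iB_i'\otimes A_i$ and $R'\subset\bigoplus_iA_i'\otimes B_i$ each have a basis corresponding to $\omega_1,\ldots,\omega_4$.
\end{lemma}
{\em Proof:}
Clearly $T_0\subset K$. Let $t\in K\cap(T_1\oplus T_2)$, and consider the form attached to it in Proposition \ref{cup}. The elements of $\End V$ on which $G$ acts by $\chi$ make up $\Hom(\one,\chi)\oplus\Hom(\chi,\one)$. So the component of the form in $\Hom(V_i,V_m)=V_m\otimes V_i^*$ must vanish.

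Let $t'$ be the component of $t$ in $A_m\otimes A_i'$. Evaluate on
$$
a=w\otimes\alpha\in V_m\otimes A_m^*\subset\Lambda,\qquad b=w'\otimes\beta\in V_i^*\otimes(A_i')^*\subset\Lambda .
$$
The only other part of $t$ which could contribute is the one in $B_m\otimes B_i'$, but the elements of $B_m$ vanish on $a$ and $b$. If $i\neq m$, the value is $t'(\alpha,\beta)\,w\otimes w'$. If $i=m$, identify $V_i$ with $V_i^*$, and hence $A_i$ with $A_i'$. The value is then
$$
t'(\alpha,\beta)\,w\otimes w'-t'(\beta,\alpha)\,w'\otimes w,
$$
and we can take $w$ and $w'$ independent. In both cases $t'=0$. The same argument applies to $B_m\otimes B_i'$, so $t\in T_2$.

The forms attached to $\bigoplus_iB_i'\otimes A_i$ take values in the line $\Hom(\one,\chi)$. The $W_i$ are irreducible, self-dual and pairwise nonisomorphic. By Schur's lemma we get in this way an isomorphism from $\bigoplus_iB_i'\otimes A_i$ onto the space of $\Upsilon$-invariant pairings between $\Lambda^+$ and $\Lambda^-$, viewed as alternating forms on $\Lambda$. This space contains the $\omega_k$. The same holds for $\bigoplus_iA_i'\otimes B_i$ and the line $\Hom(\chi,\one)$. Proposition \ref{cup} now gives the statement.
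\eop

\subsection{The cross-ratio of an edge}

Consider an edge of the second kind, with index $i$. Let $M$ be its block of dimension $12$ and $M'$ its block of dimension $16$. The space $\Hom_\Upsilon(H_1(\Aa_s,\cc),W_i)$ has dimension two, and $\lambda$ acts on it by $\sigma_i(\lambda)$. Our coordinates give identifications
$$
M=\langle u_1,u_2,v_1,\ldots,v_4\rangle\otimes\cc^2,\qquad M'=M_1'\oplus\cdots\oplus M'_4,
$$
where $M'_k$ corresponds to $z_k$. Here $\ell_4$ becomes $u_1+\sigma_i(\lambda)u_2$. Put
$$
U_k:=\langle\ell_k,v_k\rangle\otimes\cc^2\subset M .
$$
By \eqref{omega} and the nondegeneracy of $e$, the component $\omega_{k,i}$ of $\omega_k$ in $M\otimes M'$ is a nondegenerate element of $U_k\otimes M_k'$. By Lemma \ref{kernel} the projection of $K$ to $M\otimes M'$ is the span of the four $\omega_{k,i}$. Call it $K_{M,M'}$.

\begin{lemma}
\label{crossratio}
A nonzero element of $K_{M,M'}$ has rank at least $4$. If $\{M,M'\}$ and $\{\widetilde M,\widetilde M'\}$ are edges of the second kind with indices $i$ and $m$, and if $\tau$-semilinear bijections $M\rightarrow\widetilde M$ and $M'\rightarrow\widetilde M'$ carry $K_{M,M'}$ to $K_{\widetilde M,\widetilde M'}$, then
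$$
\tau(j(\sigma_i\lambda))=j(\sigma_m\lambda).
$$
\end{lemma}
{\em Proof:}
View $\sum t_k\omega_{k,i}$ as a map $(M')^*\rightarrow M$. Its image is the sum of the $U_k$ for which $t_k\neq0$. This has dimension $4$ when there is one such $k$, and at least $8$ when there are more. We get the first statement, and we see that the four subspaces $U_k$ are exactly the images of the elements of rank $4$.

From them we recover, without their order, the four planes
$$
U_k\cap\sum_{k'\neq k}U_{k'}=\ell_k\otimes\cc^2 .
$$
They are pairwise complementary in $\langle u_1,u_2\rangle\otimes\cc^2$. Put them in any order. The third and fourth are the graphs of isomorphisms $h_3$ and $h_4$ from the first to the second, and $h_3^{-1}h_4$ is multiplication by a cross-ratio of the four lines $\langle\ell_k\rangle$. The value of $j$ on this scalar is $j(\sigma_i\lambda)$. The given bijections respect each step of this construction, and they transform the scalar by $\tau$.
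\eop

\subsection{Recovering the blocks}

\begin{lemma}
\label{blocks}
A semilinear bijection $f:H\rightarrow H$ which preserves $K$ permutes the blocks. It preserves the edges of each kind, and it permutes the four blocks of index $i_0$.
\end{lemma}
{\em Proof:}
Let ${\mathcal C}$ be the set of $u\in H$ with $u^2\in K$. The component of $u^2$ along any edge has rank at most one. On the other hand, the components of a nonzero element of $R$ or $R'$ are nonzero, so they have rank at least $4$ by Lemma \ref{crossratio}. By Lemma \ref{kernel}, $u$ is thus in ${\mathcal C}$ if and only if $u^2\in T_0$.

Call a set of blocks {\em independent} if it contains no edge. We have shown that ${\mathcal C}$ is the union, over independent sets, of the sums of their blocks. The maximal linear subspaces of ${\mathcal C}$ therefore correspond to the maximal independent sets, and $f$ permutes them.

Given distinct blocks $M$ and $M'$, we claim that some maximal independent set contains $M$ but not $M'$. This is clear if they form an edge, so suppose they do not. The neighbors of $A_i$ are $B_i'$ and all of the $A_m'$, and similarly for the other blocks. Thus each block has $|I|+1$ neighbors, and different blocks have different sets of neighbors. There is then a neighbor $M''$ of $M'$ which is not a neighbor of $M$. Any maximal independent set containing $M$ and $M''$ proves the claim.

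It follows that the blocks are the minimal nonzero intersections of maximal linear subspaces of ${\mathcal C}$, so $f$ permutes them. For distinct blocks $M$ and $M'$, the projection of $K$ to $M\otimes M'$ is zero for an edge of the first kind, has dimension $4$ for an edge of the second kind, and is everything otherwise. Hence $f$ preserves the two kinds of edges.

The graph formed by the edges of the first kind has two connected components, consisting of the $A_i,A_i'$ and of the $B_i,B_i'$. In each of them, the two blocks of index $i_0$ have one dimension, and the other $2|I|-2\geq6$ blocks have a different one. This characterizes the blocks of index $i_0$.
\eop

\section{Realization}
\label{sec-realization}

{\em Proof of Theorem \ref{sufficient}:}
We may assume $F\neq\qq$. Take the surface $X$ of Proposition \ref{lefschetz} and the representation $\rho$ of \S\ref{sec-sing}. The character of $\rho$ is
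$$
1+\chi+\sum_{i\in I}{\rm tr}\,W_i+(\chi-1)\,{\rm tr}\,W_{i_0}.
$$
The sum over $I$ takes rational values and the last term takes values in $F$. So $\rho^\tau$ is isomorphic to $\rho$ for every $\tau\in\Aut(\cc/F)$, which gives $F_\rho\subset F$.

Conversely, suppose $\widehat{\Oo}_\rho^{\,\tau}\cong\widehat{\Oo}_\rho$. Lemma \ref{semilinear} gives a $\tau$-semilinear bijection of $H$ preserving $K$. By Lemma \ref{blocks} it takes an edge of the second kind of index $i_0$ to an edge of the same kind and index. By Lemma \ref{crossratio}, $\tau$ fixes $j(\lambda)$, and by \eqref{generate} it is the identity on $F$. Thus $F\subset F_\rho$.
\eop

\medskip

Combining the two theorems, we obtain the following statement.

\begin{corollary}
For a subfield $F\subset\cc$ the following are equivalent:
\newline
(a)\, $F=F_\rho$ for a semisimple representation of the fundamental group of a compact K\"ahler manifold;
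\newline
(b)\, the same holds with a smooth projective surface;
\newline
(c)\, $F$ is a totally real number field.
\end{corollary}
\eop

\section{Questions}

\subsection{Finer realization problems}

The problem of listing the pairs $(H_\rho,K_\rho)$ remains. Short of that, one can ask where in the singularity the field may be located. In our examples the reduced cone is a union of coordinate subspaces, and $\lambda$ is detected by the nilpotents. Which fields are the fields of moduli of reduced singularities? Our representations are also reducible. Does every totally real field occur at an irreducible representation, or even at an isolated point of the moduli space of irreducible representations?

\subsection{Open varieties}

For quasiprojective $X$, consider representations with fixed quasi-unipotent conjugacy classes at infinity. Quasi-unipotence is preserved by $\Aut(\cc)$, so the argument of \S\ref{sec-real} would apply once Proposition \ref{conjugation} is known in this setting. Without that condition, can the eigenvalues at infinity appear among the moduli of the singularity?

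\end{document}
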